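# Screening for Choice Sets and Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent privately knows which technologies are feasible, what each outcome is worth to a principal, and how much weight he puts on her payoff relative to his private benefit. We show that if this weight has a nonincreasing density, the optimal mechanism is a budget: the agent discloses his technologies and chooses any lottery whose expected private benefit is below a single number. This holds among all stochastic mechanisms, for every prior over states of any dimension, and without any nesting of technology sets. The condition is exact: for an arbitrary distribution of the weight, the largest possible loss from using a budget equals the distance between the distribution function and its least concave majorant. The result extends to moral hazard and to persistent private information, and it gives Bayesian foundations for half-space delegation, quotas and spending accounts.

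**JEL:** D82, D83, D86

## 1 Introduction

An expert typically has three advantages over the principal who employs him. He knows what can be done, he knows what it is worth, and he knows how much he cares. A division manager can keep a project off the table, exaggerate the returns of another, and trade the firm's profit against the size of his division at a rate that the board cannot see.

Delegation theory has mostly studied these advantages separately. Gan and Li (2026) solve the problem of hidden feasibility when payoffs and preferences are known and technology sets are nested. Hidden payoffs are well understood for one decision, but with two decisions the optimal rule can already be a nonconvex set with a curved boundary (Kleiner, 2026). When feasibility and preferences are both hidden, Bergemann, Gan and Li (2025) regain tractability by replacing the prior with a worst-case criterion.

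This paper solves a Bayesian problem with all three kinds of private information. The agent has a set of technologies $T$, any of which he can conceal. He observes a state $s$ that determines the principal's payoff $v(x,s)$ from each outcome $x$. His own payoff is $u(x)+\theta v(x,s)$, where $u$ is a private benefit and $\theta\ge 0$ is his privately known *alignment*. The joint distribution of $T$ and $s$ is unrestricted. We assume that, given $(T,s)$, alignment has a nonincreasing density, with an atom at zero allowed.

Theorem 1 shows that a *budget rule* is optimal. The principal attaches one number $U(T)$ to each disclosure and lets the agent choose any feasible lottery with expected private benefit at most $U(T)$. She asks nothing about the state or about his preferences. Every other mechanism can be replaced by a budget rule that is weakly better for her and for every type of agent. The budgets solve a concave program, which has an explicit solution when the prior charges finitely many technology sets.

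The argument has two steps. First, a selfish agent, one with $\theta=0$, does not care about the state. Every mechanism therefore has an implicit budget, namely the private benefit that he can extract from it. Second, the envelope theorem writes the principal's payoff as a weighted sum of the agent's utilities. With a nonincreasing density, the only negative weight falls on the selfish agent. Holding his utility fixed, the principal wants every other type to be as well off as possible, so she permits everything within the budget.

The assumption on alignment has content. It requires that nearly selfish agents be possible, and so it excludes the textbook case of a known finite bias. Theorem 2 measures exactly what happens without it. If alignment has distribution function $F$ and the principal's payoff lies in $[0,1]$, the worst loss from restricting attention to budgets is $\sup(\bar F-F)$, where $\bar F$ is the least concave majorant of $F$. Hence our condition is necessary and sufficient for budgets to be optimal in all environments.

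Finally, we allow the private benefit itself to be unknown, in which case one cap for each possible motive suffices (Theorem 3). We then apply the results to multidimensional delegation, persuasion, moral hazard and dynamic decisions.

### 1.1 Literature

Our starting point is Gan and Li (2026), who build on the project choice models of Armstrong and Vickers (2010) and Guo and Shmaya (2023). Their model is the case of ours with one state, $\theta\equiv0$ and nested sets. They reduce it to the choice of a monotone promised utility. We show that a program of the same form survives when the agent also has unverifiable information of arbitrary dimension. Bergemann, Koh and Morris (2026) also study agents with unknown preferences and concealable capabilities. They characterize implementable policies and apply the framework to stylized examples.

In one-dimensional delegation, caps are optimal under conditions on the prior (Holmström, 1984; Alonso and Matouschek, 2008; Amador and Bagwell, 2013). Armstrong (1995) and Tanner (2018) allow an unknown bias in that setting. For several decisions, Frankel (2016a) proves that a half-space is optimal with quadratic losses, a known bias and i.i.d. normal states. Kleiner (2026) gives necessary and sufficient conditions for a given mechanism to be optimal, including conditions for a single budget, and shows that budgets can fail with two uniform states. To our knowledge, no earlier result makes budgets exactly Bayesian optimal for every prior when the agent's preferences depend on a multidimensional state.

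Quotas and budgets are known to be optimal in two other senses. They are optimal under worst-case criteria (Frankel, 2014; Bergemann, Gan and Li, 2025). They are also optimal in dynamic models where the agent's preferences do not depend on the state (Frankel, 2016b; Malenko, 2019), which corresponds to $\theta\equiv0$ here.

Our tools are classical. Working with convex indirect utilities follows Rochet (1987). The closest argument is Kleiner's proof that optimal mechanisms are deterministic when virtual values are negative only on one face of the type space. In our model that face consists of a single preference, which is why one number suffices. Monotone densities also favor discretion in the veto bargaining model of Kartik, Kleiner and Van Weelden (2021). We represent such densities as in Khintchine (1938). The final step of choosing budgets is a generalized isotonic regression (Robertson, Wright and Dykstra, 1988), as in the evidence model of Hart, Kremer and Perry (2017). Our contribution is the reduction to that step.

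## 2 Model

**Primitives.** The agent's technology set $T$ belongs to a family $\mathcal R$, which is partially ordered by inclusion and has a smallest element $T_0$, the default. With $T$ one can implement any outcome in a nonempty compact subset $X(T)$ of a compact metric space $X$, and $X(T)$ is increasing in $T$. The choice set $C(T)$ consists of all lotteries over $X(T)$. Throughout, "increasing" is meant weakly.

In state $s\in\mathcal S$, the principal's payoff is $v(x,s)$ and the agent's payoff is
$$u(x)+\theta\,v(x,s),\qquad \theta\in[0,\infty).$$
Both $u$ and $v$ are continuous in $x$ and are extended linearly to lotteries. The function $v$ is bounded, and we normalize it to take values in $[0,1]$. This only rescales $\theta$.

The agent privately knows $(T,s,\theta)$, which is drawn from a prior $P$. Let $F(\cdot\mid T,s)$ be the conditional distribution function of $\theta$.

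**Assumption 1.** *For every $(T,s)$, $F(\cdot\mid T,s)$ is concave on $[0,\infty)$.*

Examples are the uniform distribution on $[0,\bar\theta]$, the exponential and half-normal distributions, the point mass at zero, and all mixtures of these. The parameters may depend on $(T,s)$ in any way.

The spaces $\mathcal R$ and $\mathcal S$ are standard Borel, inclusion is a Borel relation, and $X(\cdot)$ and $v(x,\cdot)$ are measurable. The measurable maximum theorem then supplies all selections used below.

**Reports and Mechanisms.** The agent can disclose any $T'\in\mathcal R$ with $T'\subseteq T$, and can say anything about $s$ and $\theta$. The principal commits. By the revelation principle, she chooses a measurable map $x(T,s,\theta)\in C(T)$, defined on all reports, including those outside the support of $P$. It is *incentive compatible* if no type $(T,s,\theta)$ prefers $x(T',s',\theta')$ with $T'\subseteq T$ to his own lottery. She maximizes $\mathbb E[v(x(T,s,\theta),s)]$ over such mechanisms.

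Define
$$\underline u=\min_{X(T_0)}u,\qquad \bar u(T)=\max_{X(T)}u,\qquad B(T,z)=\{x\in C(T):u(x)\le z\}.$$

**Definition 1.** A *budget schedule* is a measurable increasing function $U$ on $\mathcal R$ with $\underline u\le U(T)\le\bar u(T)$. Under the associated *budget rule*, an agent who discloses $T$ chooses freely from $B(T,U(T))$, with ties broken in the principal's favor.

These menus grow with $T$, so every budget rule is incentive compatible.

### 2.1 Applications

**Delegating many decisions.** An outcome is a vector of actions and a technology is a lever that the agent knows how to move. The state is the principal's ideal vector.

**Managing persuasion.** A technology is an experiment. An outcome is the joint distribution of the receiver's action and the underlying uncertainty, as induced by an experiment and a decision rule. The sender's private benefit depends on the action alone.

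**Moral hazard and dynamic decisions.** After disclosing, the agent takes hidden actions or continues to learn. Section 5.3 extends the model to these cases.

## 3 Analysis

### 3.1 Selfish Benchmark

In state $s$, a budget $z$ gives the agent access to the payoff pairs
$$M(T,s,z)=\{(u(x),v(x,s)):x\in B(T,z)\}.$$

**Lemma 1.**

1. *$M(T,s,z)$ is increasing in $T$ and $z$. For $z\in[\underline u,\bar u(T)]$, its largest first coordinate is $z$, and its graph over this interval is compact and convex.*
2. *For every incentive-compatible mechanism there is a budget schedule $U$ such that each type $(T,s,\theta)$ receives a pair in $M(T,s,U(T))$. The first coordinate of this pair equals $U(T)$ when $\theta=0$.*

We call $U$ the mechanism's *implicit budget*. A general mechanism offers some subset of $B(T,U(T))$. It may ban outcomes, tie one decision to another, or add risk in order to screen. The question is whether any such restriction helps.

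### 3.2 Optimal Mechanism

**Virtual Payoffs.** If $F$ is concave, then $\theta$ is distributed as $\xi\Lambda$, where $\xi$ is uniform on $[0,1]$ and $\Lambda\ge0$ is independent of $\xi$, with
$$\Pr(\Lambda\le\lambda)=F(\lambda)-\lambda F'_+(\lambda)\quad(\lambda>0),\qquad \Pr(\Lambda=0)=F(0).\tag{1}$$
This is Khintchine's representation. We apply it conditionally on $(T,s)$.

**Lemma 2.** *Let $\theta\sim F$ with $F$ concave. Let $(u_\theta,v_\theta)_{\theta\ge0}$ be bounded and satisfy $u_\theta+\theta v_\theta\ge u_{\theta'}+\theta v_{\theta'}$ for all $\theta,\theta'$. Then*
$$\mathbb E[v_\theta]=\mathbb E\Big[v_\Lambda-\frac{u_0-u_\Lambda}{\Lambda}\Big],$$
*where the fraction is read as zero when $\Lambda=0$.*

For $z\in[\underline u,\bar u(T)]$, define the *virtual payoff*
$$\varphi(T,s,\lambda,z)=\max_{(u,v)\in M(T,s,z)}\Big\{v-\frac{z-u}{\lambda}\Big\}.\tag{2}$$
For $\lambda=0$, it is the largest $v$ among pairs with $u=z$. This is the payoff of a fictitious principal who knows the state, owes the agent a private benefit of $z$, and can make up any shortfall at a price of $1/\lambda$ per unit.

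Let $J(T,z)$ be the principal's actual expected payoff, conditional on $T$, when the agent chooses freely from $B(T,z)$.

**Theorem 1 (Optimal Mechanisms).** *Suppose Assumption 1 holds.*

1. *Replacing any incentive-compatible mechanism by the budget rule with its implicit budget weakly raises the payoff of every type of agent. It also weakly raises the principal's expected payoff conditional on every $(T,s)$.*
2. *$J(T,z)=\mathbb E[\varphi(T,s,\Lambda,z)\mid T]$, and this function is concave in $z$. The program*
$$\max_{\text{budget schedules }U}\ \mathbb E\,[J(T,U(T))]\tag{OPT}$$
*has a solution, and every solution gives a budget rule that is optimal among all incentive-compatible mechanisms.*
3. *If every $F(\cdot\mid T,s)$ is strictly concave on $[0,\infty)$, then every optimal mechanism gives both players the same payoffs as some optimal budget rule at almost every type.*

To see why restrictions do not pay, fix a state and add an option that lies within the budget. It attracts an interval of alignments. At the lower end are agents who switch from something worse for the principal. At the upper end are agents who switch from something better. The selfish agent's utility is unchanged and nobody's utility falls. By the envelope theorem, the principal's gains, integrated over $\theta$, are therefore at least her losses. The gains occur at lower $\theta$, where the density is higher.

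This comparison holds in every state at once. Consequently, the incentive constraints across states, which are the usual obstacle in multidimensional screening, need no separate analysis.

**Computing the Budgets.** Let $V(T,s,z)=\varphi(T,s,0,z)$ be the principal's frontier in state $s$, and let primes denote right derivatives in $z$.

**Lemma 3.** *For $\underline u<z<\bar u(T)$,*
$$J'(T,z)=\mathbb E\big[V'(T,s,z)\,\mathbf 1\{1+\theta V'(T,s,z)>0\}\;\big|\;T\big].\tag{3}$$

An additional unit of budget is always spent when it helps the principal. When it hurts her, only sufficiently selfish agents spend it.

Now suppose that the prior charges finitely many technology sets. For a nonempty collection $\mathcal K$ of them, let $z(\mathcal K)$ be the best common budget. That is, it is the smallest maximizer of $\sum_{T\in\mathcal K}P(T)J(T,z)$ over $\underline u\le z\le\min_{T\in\mathcal K}\bar u(T)$. The classical formula of isotonic regression then applies.

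**Proposition 1.** *Under Assumption 1, the smallest optimal schedule on the support is*
$$U^*(T)=\max_{\mathcal H\ni T}\ \min_{\mathcal L\ni T}\ z(\mathcal H\cap\mathcal L),$$
*where $\mathcal H$ ranges over the upward-closed and $\mathcal L$ over the downward-closed subsets of the support.*

A disclosure outside the support receives the largest budget of a supported set that it contains, or $\underline u$ if there is none.

## 4 Properties and Comparative Analysis

### 4.1 Arbitrary Distributions of Alignment

We now drop Assumption 1. Let $\theta$ be independent of $(T,s)$ with any distribution function $F$ on $[0,\infty)$. Let $\bar F$ be the least concave majorant of $F$, and set
$$\delta(F)=\sup_{t\ge0}\,[\bar F(t)-F(t)].$$
An *environment* is a specification of all other primitives. Its *loss* is the supremum of the principal's payoff over incentive-compatible mechanisms, minus the supremum over budget rules.

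**Theorem 2 (Exact Loss from Budgets).** *For every $F$, the supremum of the loss over all environments is $\delta(F)$. In each environment, a budget rule that is optimal for $\bar F$ is within $\delta(F)$ of the optimum for $F$. In particular, budget rules are optimal in every environment if and only if $F$ is concave.*

The bound does not depend on the number of outcomes, states or technologies. It can be small even when the density vanishes at zero. It is about $0.06$ for a gamma distribution with shape two, and about $0.05$ for a lognormal distribution with log-variance one. For a known positive $\theta$ it equals one, so no general guarantee is possible in that case.

### 4.2 Hidden Motives

The principal may also be unsure what the agent wants for himself. Let the state be a pair $s=(s_0,\omega)$, where the *motive* $\omega$ lies in a compact metric space $\Omega$. The private benefit is now a continuous function $u(x,\omega)$.

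**Theorem 3 (One Cap per Motive).** *Suppose Assumption 1 holds. For every incentive-compatible mechanism there are caps $U(T,\omega)$, increasing in $T$, such that free choice from*
$$\{x\in C(T):u(x,\omega)\le U(T,\omega)\text{ for all }\omega\in\Omega\}\tag{4}$$
*is incentive compatible, weakly better for every type of agent, and weakly better for the principal conditional on every $(T,s)$.*

With $k$ possible motives, $k$ numbers per disclosure suffice, however rich the agent's information about the principal's payoff may be.

### 4.3 Monotone Comparative Statics

We return to a single motive.

**Proposition 2.** *Suppose Assumption 1 holds before and after each of the following changes.*

1. *Let $\theta$ increase in the sense of first-order stochastic dominance, conditional on each $(T,s)$. Then every old optimal schedule lies pointwise below some new optimal schedule.*
2. *Let $\theta$ be independent of $(T,s)$. Suppose the agent observes only a function $s'$ of $s$, so that he evaluates outcomes using $\mathbb E[v(x,s)\mid T,s']$. Then the principal's optimal payoff weakly falls.*

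Thus a better aligned population receives more discretion after every disclosure, and the principal never gains from keeping the agent uninformed.

## 5 Applications

### 5.1 Delegating Many Decisions

There are $n$ decisions, and the agent can move those in a nonempty set $T\subseteq\{1,\dots,n\}$. The set $X(T)$ consists of the vectors in a large ball of $\mathbb R^n$ that vanish outside $T$. Before normalization, payoffs are
$$v(a,s)=-\tfrac12|a-s|^2,\qquad u(a)=b\cdot a,$$
where every $b_i>0$. The state $s\in\mathbb R^n$ is bounded, and the joint distribution of $(T,s)$ is otherwise arbitrary. Alignment is independent and uniform on $[0,1/\beta]$. The agent's ideal point is $s+b/\theta$, so his bias has a known direction and an unknown size.

Let $b_T$ equal $b$ on $T$ and zero elsewhere. By concavity of $v$, the frontier is attained without lotteries. Projecting $s$ onto the feasible hyperplane $b\cdot a=z$ gives $V'(T,s,z)=(b_T\cdot s-z)/|b_T|^2$ wherever the ball does not bind. Also, $y\Pr(1+\theta y>0)=\max\{y,-\beta\}$ for every real $y$. By (3), for a large enough ball, $z(\mathcal K)$ is the larger of $\underline u$ and the unique root of
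$$\mathbb E\Big[\max\Big\{\frac{b_T\cdot s-z}{|b_T|^2},\,-\beta\Big\}\;\Big|\;T\in\mathcal K\Big]=0 .$$
Proposition 1 now gives the optimal mechanism. The agent chooses any feasible $a$ with $b\cdot a\le U^*(T)$. No type with $\theta>0$ uses a lottery, since his payoff is strictly concave.

If all decisions are available by default and $|b|=1$, the optimal mechanism is the half-space $b\cdot a\le z^*$, where
$$\mathbb E[\max\{b\cdot s-z^*,-\beta\}]=0 .$$
With a known bias, Frankel (2016a) obtains a half-space for i.i.d. normal states, and Kleiner (2026) shows that it can fail for uniform ones. With this uncertainty about the size of the bias, a half-space is optimal for every bounded prior.

### 5.2 Managing Persuasion

A receiver has a finite action set $A$ and faces finitely many contingencies. The sender privately knows his set $T$ of experiments, and $X(T)$ is the compact set of joint distributions of actions and contingencies that they can induce. His motive is a vector $\omega$ in a compact subset of $\mathbb R^A$, and $u(x,\omega)=\omega\cdot q(x)$, where $q(x)$ is the marginal distribution of actions. These are the partially aligned preferences of Bergemann, Gan and Li (2025), with bias $\omega/\theta$.

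The constraints in (4) involve $x$ only through $q(x)$. Moreover, once $q$ is fixed, the sender is willing to let the receiver choose everything else. Under Assumption 1, Theorem 3 therefore shows that every mechanism is dominated by a *menu of quotas*:

- the sender discloses $T$ and picks a distribution of actions from a convex set that grows with $T$;
- the receiver picks her best experiment and decision rule with that distribution.

If the only motive is to obtain approval, the optimal mechanism is a ceiling on the approval probability, and the ceilings solve (OPT). Quotas thus do not require a worst-case objective.

### 5.3 Moral Hazard and Dynamic Decisions

**Hidden actions.** Let an outcome $x$ be a contract. After it is drawn and shown to him, the agent privately chooses $\sigma\in\Sigma(x)$, where $\Sigma$ is a continuous correspondence with nonempty compact values in a compact metric space. The payoffs $u(x,\sigma)$ and $v(x,\sigma,s)$ are continuous in $(x,\sigma)$. Let $u^*(x)=\max_{\sigma\in\Sigma(x)} u(x,\sigma)$, and define $\underline u$ and $\bar u(T)$ using $u^*$. A budget $z$ permits every lottery over $X(T)$ with $\mathbb E[u^*(x)]\le z$. Each contract is thus charged at what a selfish agent could extract from it.

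**Learning over time.** There are $N$ periods, and the agent knows $(T,s,\theta)$ at the outset. In period $t$ he privately observes a signal $r_t$ from a finite set. Its distribution may depend on $s$ and on all earlier signals and actions. An action $a_t$ is then taken from a nonempty subset $A_t(T)$ of a finite set, with $A_t(T)$ increasing in $T$. The private benefit is $\sum_tu_t(a_t)$. The principal's payoff is any $[0,1]$-valued function of $s$, the signals and the actions. Following Myerson (1986), a mechanism collects an initial report and a report of each signal, and draws $a_t$ as a function of the reports and past actions.

Let $\ell_t(T)$ and $h_t(T)$ be the lowest and highest total benefit available from period $t$ onward, both zero for $t=N+1$. Set $\underline u=\ell_1(T_0)$ and $\bar u(T)=h_1(T)$. A budget $z$ is now an *account* with opening balance $z_1=z$. After seeing $r_t$, the agent chooses a lottery $p$ over $A_t(T)$ and next balances $z_{t+1}(a)\in[\ell_{t+1}(T),h_{t+1}(T)]$, subject to
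$$\sum_a p(a)\,[u_t(a)+z_{t+1}(a)]\le z_t .\tag{5}$$

In both extensions, let $M(T,s,z)$ be the set of expected pairs $(u,v)$ that the agent can attain with budget $z$.

**Proposition 3.** *With these definitions, Theorem 1, Proposition 1 and the upper bound in Theorem 2 hold with hidden actions and with learning over time.*

Under Assumption 1, a single account is therefore optimal even when information is persistent and the agent learns from his own decisions.

## 6 Conclusion

Uncertainty about the agent's alignment can simplify optimal screening. When lower alignment is weakly more likely than higher alignment, the principal needs to control only what a selfish agent can take. Hidden technologies, states and actions affect the size of the budget but leave the form of the rule unchanged.

The analysis concerns one agent whose payoff is a private benefit plus a nonnegative multiple of the principal's. For nonconcave $F$, we determine the worst-case loss from budgets but do not characterize the optimum. That problem and the case of competing agents remain open.

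## A Missing Proofs

### A.1 Optimal Mechanisms

**Proof of Lemma 1.** Monotonicity is immediate. The set $u(C(T))$ is an interval containing $\underline u$ and $\bar u(T)$, so the largest first coordinate is $z$. The graph is the image of the compact convex set
$$\{(z,x):\underline u\le z\le\bar u(T),\ x\in C(T),\ u(x)\le z\}$$
under a continuous affine map. This proves part 1.

For part 2, incentive compatibility for type $(T,s,0)$ gives
$$u(x(T,s,0))\ge u(x(T',s',\theta'))\qquad\text{for all }T'\subseteq T,\ s',\ \theta'.\tag{6}$$
Hence $U(T)=u(x(T,s,0))$ does not depend on $s$. It is measurable and increasing, and $\underline u\le U(T_0)\le U(T)\le\bar u(T)$. Taking $T'=T$ in (6) shows that $x(T,s',\theta')\in B(T,U(T))$. ∎

**Proof of Lemma 2.** We first verify (1). Let $f=F'_+$, which is nonincreasing and right-continuous. We have $\lambda f(\lambda)\le F(\lambda)-F(0)$ and $\lambda f(\lambda)\le 2[F(\lambda)-F(\lambda/2)]$, so $\lambda f(\lambda)$ vanishes at zero and at infinity. Thus (1) defines a probability distribution, equal to $-\lambda\,df(\lambda)$ on $(0,\infty)$. The product $\xi\Lambda$ has an atom $F(0)$ at zero and density $\int_{(t,\infty)}(-df)=f(t)$ at $t>0$. It therefore has distribution $F$. The formula also shows that the law of $\Lambda$ is measurable in $(T,s)$.

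Now let $W(\theta)=u_\theta+\theta v_\theta=\max_{\theta'}(u_{\theta'}+\theta v_{\theta'})$. This function is convex and Lipschitz, and $v_\theta$ is a subgradient at $\theta$. For $\lambda>0$,
$$\mathbb E[v_{\xi\lambda}]=\frac1\lambda\int_0^\lambda v_\theta\,d\theta=\frac{W(\lambda)-W(0)}{\lambda}=v_\lambda-\frac{u_0-u_\lambda}{\lambda}.$$
For $\lambda=0$, the left side is $v_0$. Integrating over $\Lambda$ proves the lemma. ∎

**Proof of Theorem 1.** We use only Lemmas 1 and 2.

*Step 1: The value of a budget.* Fix $(T,s)$ and $z\in[\underline u,\bar u(T)]$. Let $(\hat u_\theta,\hat v_\theta)$ be the pair that type $\theta$ chooses from $M(T,s,z)$. By Lemma 1 and the tie-breaking rule, $\hat u_0=z$ and $\hat v_0=\varphi(T,s,0,z)$. For $\lambda>0$, the objective in (2) equals $(u+\lambda v-z)/\lambda$, which type $\lambda$ maximizes. Therefore
$$\hat v_\lambda-\frac{z-\hat u_\lambda}{\lambda}=\varphi(T,s,\lambda,z)\qquad\text{for all }\lambda\ge0.\tag{7}$$
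Lemma 2 gives $\mathbb E[\hat v_\theta\mid T,s]=\mathbb E[\varphi(T,s,\Lambda,z)\mid T,s]$. This proves the formula for $J$.

*Step 2: Domination.* Take an incentive-compatible mechanism with implicit budget $U$. Fix $(T,s)$, put $z=U(T)$, and let $(u_\theta,v_\theta)$ be the pair that the mechanism gives to type $\theta$. By Lemma 1, all these pairs lie in $M(T,s,z)$, so every type weakly prefers the budget rule. Also $u_0=z$, and hence
$$v_\lambda-\frac{u_0-u_\lambda}{\lambda}\le\varphi(T,s,\lambda,z)\qquad\text{for all }\lambda\ge0.\tag{8}$$
Each type can imitate any other alignment, so Lemma 2 applies to these pairs. Together with Step 1, it gives $\mathbb E[v_\theta\mid T,s]\le\mathbb E[\hat v_\theta\mid T,s]$. The budget rule induces full disclosure because $M(T,s,U(T))$ is increasing in $T$. This proves part 1.

*Step 3: Concavity and existence.* For $\lambda>0$, $\varphi(T,s,\lambda,z)$ is the maximum of a linear function of $(z,u,v)$ over the $z$-section of a compact convex set. For $\lambda=0$, the same is true after intersecting that set with $\{u=z\}$. Thus $\varphi$ is concave and upper semicontinuous in $z$, and so continuous on $[\underline u,\bar u(T)]$. It lies in $[0,1]$ because some feasible pair has $u=z$. It follows that $J(T,\cdot)$ is concave, continuous and bounded.

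Take a maximizing sequence for (OPT). It is bounded in $L^2(P)$, so a subsequence converges weakly. By Mazur's lemma, there are convex combinations $U_k$ of its tails that converge in $L^2(P)$. Passing to a further subsequence, they converge almost surely. Each $U_k$ is a budget schedule, and by concavity $(U_k)$ is still a maximizing sequence. The pointwise $\limsup_kU_k$ is a budget schedule, and it solves (OPT) by bounded convergence. Part 1 now implies part 2.

*Step 4: Uniqueness.* If the mechanism in Step 2 is optimal, so is its budget rule. For almost every $(T,s)$, (8) must then be an equality for almost every value of $\Lambda$. Strict concavity of $F$ makes $f$ strictly decreasing, so $\Lambda$ charges every open interval in $(0,\infty)$. By (7), the two indirect utilities agree on a dense set, and hence everywhere. Their subgradients $v_\theta$ and $\hat v_\theta$ then agree at all but countably many $\theta>0$, and $F$ has no atoms there. If $F(0)>0$, equality in (8) at $\lambda=0$ gives $v_0=\hat v_0$. ∎

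**Proof of Lemma 3.** Fix $(T,s,\theta)$, and regard $V(y)=\max\{v(x,s):x\in C(T),\,u(x)=y\}$ as a concave function on all of $u(C(T))$. Let $\hat y$ be the smallest maximizer of $y+\theta V(y)$. With budget $z$, the agent takes private benefit $\min\{z,\hat y\}$, and the principal receives $V(\min\{z,\hat y\})$. The right derivative of this payoff is $V'(z)\mathbf 1\{z<\hat y\}$. By concavity, $z<\hat y$ if and only if $1+\theta V'(z)>0$.

Since $V$ is concave with values in $[0,1]$, it is Lipschitz near any interior $z$, uniformly in $s$. We may therefore differentiate under the expectation. ∎

**Proof of Proposition 1.** The optimal schedules on the support form a compact set. It is closed under pointwise minima, because the feasible set is a lattice and the objective is additively separable. Hence there is a smallest optimal schedule $U$. Fix $T$ and let $c=U(T)$.

First take $\mathcal H=\{U\ge c\}$ and any $\mathcal L\ni T$. We claim that $z(\mathcal H\cap\mathcal L)\ge c$. This is clear if $c=\underline u$. Otherwise, lower $U$ by a small $\varepsilon$ on $\mathcal H\cap\mathcal L$. Monotonicity is preserved, since an unchanged subset of a lowered set lies in $\mathcal L\setminus\mathcal H$ and so has a budget strictly below $c$. By minimality of $U$, the objective strictly falls. As $U\ge c$ on these sets, concavity gives
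$$\sum_{T'\in\mathcal H\cap\mathcal L}P(T')\,[J(T',c)-J(T',c-\varepsilon)]>0$$
for all small $\varepsilon$. This proves the claim.

Next take $\mathcal L=\{U\le c\}$ and any $\mathcal H\ni T$. We claim that $z(\mathcal H\cap\mathcal L)\le c$. This is clear if $\bar u(T')\le c$ for some $T'$ in the intersection. Otherwise, raising $U$ by a small $\varepsilon$ on the intersection is feasible, by the symmetric argument, and does not raise the objective. As $U\le c$ on these sets, concavity gives
$$\sum_{T'\in\mathcal H\cap\mathcal L}P(T')\,[J(T',c+\varepsilon)-J(T',c)]\le0,$$
which proves the claim.

The two claims yield $c\le\max_{\mathcal H}\min_{\mathcal L}z\le\min_{\mathcal L}\max_{\mathcal H}z\le c$. ∎

### A.2 Properties and Comparative Analysis

**Proof of Theorem 2.** The function $\bar F$ is concave and satisfies $F\le\bar F\le1$, so it is increasing and tends to one. For each $\varepsilon>0$ there is $L$ with $F(t)\le F(0)+\varepsilon+Lt$ for all $t$, so $\bar F$ is right-continuous at zero. Thus $\bar F$ is a distribution function.

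*Upper bound.* Fix an incentive-compatible mechanism and $(T,s)$. The principal's payoff $v_\theta$ is a subgradient of a convex function, so it is increasing in $\theta$. Each set $\{\theta:v_\theta>r\}$ is therefore a half-line or empty. Its probability under $F$ exceeds its probability under $\bar F$ by an amount in $[0,\delta(F)]$. Integrating over $r\in[0,1]$ gives
$$0\le\mathbb E_F[v_\theta]-\mathbb E_{\bar F}[v_\theta]\le\delta(F).$$
Let $\Pi_F$ denote the principal's expected payoff under $F$. Let $x^*$ be a budget rule that is optimal for $\bar F$, as given by Theorem 1. For every incentive-compatible $x$,
$$\Pi_F(x)\le\Pi_{\bar F}(x)+\delta(F)\le\Pi_{\bar F}(x^*)+\delta(F)\le\Pi_F(x^*)+\delta(F).$$

*Lower bound.* Suppose $\delta(F)>0$, and let $0<\varepsilon<\delta(F)$. The least concave majorant is the supremum of the chords of $F$. So there are $0\le\theta_1<\theta_2<\theta_3$ and $p\in(0,1)$ with $\theta_2=p\theta_1+(1-p)\theta_3$ and
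$$pF(\theta_1)+(1-p)F(\theta_3)-F(\theta_2)>\delta(F)-\varepsilon.\tag{9}$$
By right-continuity, we can shift all three points slightly to the right by the same amount, so that none is an atom and (9) still holds.

Consider one state and three outcomes, with payoff pairs
$$x_0=(0,0),\qquad x_1=(-p\theta_1,\,p),\qquad x_2=(-\theta_2,\,1).$$
Only $x_0$ is available by default, and the agent has all three with probability one. Here $\underline u=\bar u(T)=0$, so the only budget rule permits everything. The agent chooses $x_0$ below $\theta_1$, $x_1$ between $\theta_1$ and $\theta_3$, and $x_2$ above $\theta_3$. The principal receives $1-pF(\theta_1)-(1-p)F(\theta_3)$.

If she bans $x_1$, she receives $1-F(\theta_2)$. By (9), the loss exceeds $\delta(F)-\varepsilon$. Finally, $\delta(F)=0$ exactly when $F$ is concave. ∎

**Proof of Theorem 3.** Put $U(T,\omega)=u(x(T,(s_0,\omega),0),\omega)$. By incentive compatibility, this is the maximum of $u(\cdot,\omega)$ over all lotteries assigned to reports with $T'\subseteq T$. It is therefore independent of $s_0$, increasing and measurable in $T$, and continuous in $\omega$.

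The menu (4) is compact and grows with $T$, so free choice from it is incentive compatible. It contains every lottery that the original mechanism assigns after disclosure $T$, so every type is weakly better off.

Fix $(T,s)$, and let $W$ and $\hat W$ be the old and new indirect utilities as functions of $\theta$. We have $\hat W\ge W$ and $\hat W(0)=W(0)=U(T,\omega)$. Hence
$$\frac{\hat W(\lambda)-\hat W(0)}{\lambda}\ge\frac{W(\lambda)-W(0)}{\lambda}\qquad\text{for all }\lambda>0.$$
The selfish type's old lottery remains optimal for him, so tie-breaking gives $\hat v_0\ge v_0$. These are exactly the integrands in Lemma 2, which yields the comparison for the principal. ∎

**Proof of Proposition 2.** For part 1, let $\hat J$ be the new value of a budget. The integrand in (3) is increasing in $\theta$, so $\hat J(T,z)-J(T,z)$ is increasing in $z$. Let $U$ and $\hat U$ be optimal before and after the change. Suppressing $T$,
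$$\mathbb E[\hat J(U\vee\hat U)-\hat J(\hat U)]\ge\mathbb E[J(U\vee\hat U)-J(\hat U)]=\mathbb E[J(U)-J(U\wedge\hat U)]\ge0.$$
Thus $U\vee\hat U$ is optimal after the change.

For part 2, $\varphi$ is a maximum of affine functions of $v(\cdot,s)$ over a set of lotteries that does not depend on $s$. Since $\Lambda$ is independent of $(T,s)$, Jensen's inequality shows that coarsening the state weakly lowers $J(T,z)$ for all $T$ and $z$. The claim follows from Theorem 1. ∎

### A.3 Applications

**Proof of Proposition 3.** In both extensions, an agent can copy the entire strategy of any other alignment with the same $(T,s)$. The hypothesis of Lemma 2 therefore holds, and it remains to verify Lemma 1.

*Hidden actions.* The set $M(T,s,z)$ is generated by the distributions on the compact set $\{(x,\sigma):x\in X(T),\,\sigma\in\Sigma(x)\}$ that satisfy $\mathbb E[u^*(x)]\le z$. This constraint is linear and, as $u^*$ is continuous, closed. The graph is therefore compact and convex, and monotonicity is clear. The first coordinate is at most $z$ because $u\le u^*$. It equals $z$ if the agent exhausts the budget and acts selfishly.

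In any mechanism, a selfish type obtains $\mathbb E[u^*(x)]$ from each report. So (6) holds with $u^*$ in place of $u$, and part 2 follows as before.

*Learning over time.* Accounts become more permissive as $T$ or $z$ grows. Summing (5) over periods shows that expected private benefit is at most $z$. To attain $z$, write $z=(1-\gamma)\ell_1(T)+\gamma h_1(T)$. In each period, take the action with the highest benefit with probability $\gamma$ and the one with the lowest otherwise, and keep the balance at $(1-\gamma)\ell_t(T)+\gamma h_t(T)$.

For convexity and compactness, let $\eta$ be a history of signals and actions preceding period $t$. Let $\pi(\eta)$ be the product of the probabilities that the agent's strategy assigns to the actions in $\eta$, and let $\zeta(\eta)=\pi(\eta)z_t(\eta)$. Feasible strategies are described by $\pi\ge0$, $\pi(\emptyset)=1$, $\zeta(\emptyset)=z$, the bounds $\ell_t\pi(\eta)\le\zeta(\eta)\le h_t\pi(\eta)$ for $t\le N+1$, and, for $t\le N$ and each signal $r$,
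$$\sum_a\pi(\eta,r,a)=\pi(\eta),\qquad\sum_a\big[u_t(a)\pi(\eta,r,a)+\zeta(\eta,r,a)\big]\le\zeta(\eta).$$
Conversely, any solution gives a feasible strategy by division at the histories with $\pi(\eta)>0$. These conditions define a polytope in $(z,\pi,\zeta)$, and both expected payoffs are linear in $\pi$. This proves part 1 of Lemma 1.

For part 2, fix an incentive-compatible mechanism and an initial report $\rho$. By backward induction, let $z_t(\rho,\eta)$ be the largest expected remaining benefit after the history $\eta$ of reported signals and actions. True signals do not enter this recursion, because the mechanism and the benefits depend only on reports and actions.

A selfish agent with set $T$ therefore obtains $U(T)=\max_\rho z_1(\rho,\emptyset)$, where the maximum is over the reports available to him and is attained by the truthful one. This value is independent of $s$ and is a budget schedule.

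Any type with set $T$ can reproduce his outcome from an account with opening balance $U(T)$. He chooses the lotteries that the mechanism would assign to his truthful reports, together with the balances $z_{t+1}(\rho,\cdot)$. These balances lie within the required bounds. The recursion gives (5) in every period, using $z_1(\rho,\emptyset)\le U(T)$ in the first. His payoff pair thus lies in $M(T,s,U(T))$. ∎
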